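# The Ext-quiver of the affine Temperley–Lieb algebra in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann and Green computed extensions between simple standard modules of the affine Temperley–Lieb algebra $D_n$, under vanishing hypotheses, and left open the case of arbitrary simple modules. We determine $\operatorname{Ext}^1_{D_n}(L,L')$ for all simple modules $L,L'$, over every algebraically closed field and for every value of the loop parameter.

## 1. Introduction

Let $K$ be algebraically closed of characteristic $p\ge0$, let $n\ge3$, and write $\delta=-q-q^{-1}$ with $q\in K^\times$. The algebra $D_n$ of [EG] is spanned by noncrossing diagrams on a cylinder with $n$ points on each boundary circle. Contractible loops are replaced by $\delta$, and noncontractible loops are retained.

A *weight* is a pair $\lambda=(t,z)$ with $0\le t\le n$, $t\equiv n \pmod 2$ and $z\in K^\times$. We identify $(0,z)$ with $(0,z^{-1})$. The standard module $W(\lambda)$ has $t$ through-strings, and rotating these by one step acts as $z$. If $t=0$, a noncontractible loop acts as $z+z^{-1}$. When $\delta=0$ we discard the weight $(0,q)$. The heads $L(\lambda)$ of the standard modules are then exactly the simple $D_n$-modules [GL].

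### Previous results

Erdmann and Green [EG, Theorem 3.4.2] treat simple *standard* modules $M,M'$ for $\delta\neq0$. They show that $\operatorname{Ext}^1_{D_n}(M,M')$ is $K$ if $M\cong M'$ and zero otherwise, provided the corresponding group over a certain finite-dimensional quotient vanishes. In [EG, 3.4.3] they describe the problem for arbitrary simple modules as "much more difficult".

Graham and Lehrer [GL] found homomorphisms between standard modules, their Gram determinants, and their composition factors in characteristic zero. The resulting Loewy diagrams are recorded in [PS, §2]. They determine the extensions between non-isomorphic simple modules in characteristic zero.

In positive characteristic, the decomposition numbers of the closely related blob algebra are known [CGM], also in graded form [LP]. For the *ordinary* Temperley–Lieb algebra, Martin, Senécal and Spencer [MSS] recently determined the submodule structure of all cell modules. Their work extends [KS] on two-row Specht modules and [Sp] on decomposition numbers.

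### The theorem

Let $\ell\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q^2$. For $\lambda=(t,z)$ put
$$h=\frac{n-t}{2},\qquad k_\pm=\min\{k\ge1: z^2=q^{\pm(t+2k)}\},$$
with $\min\emptyset=\infty$.

If $\ell=\infty$, at most one of $k_\pm$ is finite. If $\ell<\infty$, then either both are infinite, or both are at most $\ell$ and $\ell\mid t+k_++k_-$. In the latter case we call $\lambda$ *resonant* and put
$$c=\frac{t+k_++k_-}{\ell}-1 .$$
For $p>0$, let $c=\sum c_ip^i$ be its $p$-adic expansion.

A resonant weight is *special* if $k_+=k_-=\ell$, that is, if $z^2=q^t=q^{-t}$. Put $\hat p=4$ if $p=2$, and $\hat p=p$ otherwise. As usual, $0$ divides no positive integer.

**Theorem.** *Let $\lambda=(t,z)$ and $\nu=(t+2d,w)$ be weights with $d\ge0$. Then $\operatorname{Ext}^1_{D_n}(L(\lambda),L(\nu))\cong\operatorname{Ext}^1_{D_n}(L(\nu),L(\lambda))$.*

**(1)** *If $\nu\ne\lambda$, this group is $K$ in the following cases and zero otherwise.*

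- **(a)** *For some sign $\sigma$ we have $d=k_\sigma<\ell$ and $w=zq^{-\sigma d}$. Moreover $h<\ell$ or $p\nmid c+1$.*
- **(b)** *$p>0$, $\lambda$ is resonant, $w=zq^d$, and $d=\ell(p-c_i)p^i$ for some $i$ with $c_i\ne0$. Moreover $h<\ell p^{i+1}$ or $c_{i+1}\ne p-1$.*
- **(c)** *$\lambda$ is special, $d=\ell$, $w=zq^\ell$ and $p\nmid c+1$. Moreover $h<2\ell$ or $\hat p\nmid c+2$.*

**(2)** *With one exception, $\operatorname{Ext}^1_{D_n}(L(\lambda),L(\lambda))$ is $K$ in the following cases and zero otherwise.*

- **(d)** *$h<\min(k_+,k_-)$, that is, $W(\lambda)$ is simple.*
- **(e)** *$\lambda$ is special, $t>0$ and $p\nmid c+1$.*
- **(f)** *$p=2$ and $\lambda\ne(0,1)$.*

*The exception is $p=2$, $\delta=0$, $\lambda=(2,1)$, where the group is $K^2$.*

To my knowledge, part (1) is new at roots of unity in positive characteristic, and part (2) is the first determination of the self-extensions of all simple modules. I do not claim part (1) as new for $p=0$ or $\ell=\infty$.

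Cases (a)–(c) all require $h\ge\min(k_+,k_-)$. So the theorem contains [EG, Theorem 3.4.2] with its vanishing hypotheses removed. It also shows that, in positive characteristic, an arrow of the quiver can disappear as $n$ grows.

The proof constructs two quotients of $W(\lambda)$, each with the submodule lattice of an ordinary Temperley–Lieb cell module. Each quotient detects all extensions with higher weights except possibly one, and the two exceptions differ unless $\lambda$ is special. The remaining arrow and the self-extensions are found using the Jantzen filtration.

## 2. Preliminaries

### 2.1 The affine category

We use the category $\mathcal A$ of [GL]. Its objects are the integers $m\ge0$, and $\mathcal A(m,m')$ is spanned by cylinder diagrams with $m$ bottom and $m'$ top points. Thus $D_n=\mathcal A(n,n)$.

The *seam* is a vertical line between the last and first points. Diagrams avoiding it span the ordinary Temperley–Lieb category $\mathcal T$. The parity of the number of seam crossings is a $\mathbb Z/2$-grading of $\mathcal A$. We write $u$ for the one-step rotation, $x$ for the noncontractible loop, and $E_i$ for the usual cup-cap diagram.

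Let $\mathcal A_n$ be the full subcategory on the objects $m\le n$ with $m\equiv n\pmod 2$. Until §8, a *module* is a linear functor from $\mathcal A_n$ to finite-dimensional vector spaces, and Ext is taken in this category.

Every positive object of $\mathcal A_n$ is a retract of $n$, and so is $0$ if $\delta\ne0$. Hence $M\mapsto M(n)$ is an equivalence with finite-dimensional $D_n$-modules unless $\delta=0$ and $n$ is even. That case is treated in §8.

Let $\Delta_t(m)$ be $\mathcal A(t,m)$ modulo diagrams with fewer than $t$ through-strings. Then $R_t=\Delta_t(t)$ is $K[u^{\pm1}]$ for $t>0$ and $K[x]$ for $t=0$. The right $R_t$-module $\Delta_t(m)$ is free of rank $\binom{m}{(m-t)/2}$. A basis is given by the *link states*: diagrams without loops that have $t$ through-strings, none crossing the seam.

A weight $\lambda=(t,z)$ defines a character $K_\lambda$ of $R_t$, and $W(\lambda)=\Delta_t\otimes_{R_t}K_\lambda$. Call a vector *singular* if every morphism to a smaller object kills it. Then
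$$\operatorname{Hom}(W(\lambda),M)=\{\text{singular vectors of }M(t)\text{ on which }R_t\text{ acts by }\lambda\}.\tag{1}$$

The radical of $W(\lambda)$ consists of the vectors killed by all morphisms to $t$. The module $L(\lambda)$ is the unique simple module that vanishes below $t$ and has value $K_\lambda$ at $t$.

Rotating diagrams through a half-turn gives an anti-involution $*$ of $\mathcal A$ that fixes $u$ and $x$. The resulting duality fixes every $L(\lambda)$. This proves the symmetry in the theorem.

### 2.2 The Jantzen filtration

The form $\langle a,b\rangle=a^*b\in R_t$ on $\Delta_t(m)$ is symmetric and invariant. Let $G_t(m)$ be its Gram matrix. Put $U=u^2+u^{-2}$ for $t>0$, and $U=x^2-2$ for $t=0$. By [GL] (see also [MS]), up to a unit of $R_t$,
$$\det G_t(m)=\prod_{j=1}^{(m-t)/2}\left(U-q^{t+2j}-q^{-t-2j}\right)^{\operatorname{rank}\Delta_{t+2j}(m)}.\tag{2}$$
This is an identity over $\mathbb Z$, so it holds in every characteristic.

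One may pair diagrams using upside-down reflection instead of $*$. This only changes the basis on one side of the pairing, so it does not change the elementary divisors.

The $j$-th factor of (2) vanishes at $\lambda$ exactly when $z^2=q^{\pm(t+2j)}$. Hence $W(\lambda)$ is simple exactly when $h<\min(k_+,k_-)$.

Put $\varepsilon=u-z$, or $\varepsilon=x-z-z^{-1}$ if $t=0$, and complete $R_t$ to $K[[\varepsilon]]$. Let $J^i\subseteq W(\lambda)$ be the image of the vectors whose pairings with all vectors are divisible by $\varepsilon^i$. We use the standard properties of this filtration [Ja, II.8]:

- The $J^i$ are submodules, and $J^1=\operatorname{rad}W(\lambda)$.
- Each $J^i/J^{i+1}$ is self-dual.
- $\dim (J^i/J^{i+1})(m)$ is the number of elementary divisors of $G_t(m)$ of valuation $i$.

**Lemma 1.** *Let $\lambda=(t,z)$ and $\nu=(t',w)$ with $t'\ge t$.*

*(i) If $\nu\neq\lambda$, then $\operatorname{Ext}^1(L(\lambda),L(\nu))\cong\operatorname{Hom}(\operatorname{rad}W(\lambda),L(\nu))$.*

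*(ii) $\operatorname{Ext}^1(L(\lambda),L(\lambda))$ is $K$ if $J^1=J^2$, and zero otherwise.*

*Proof.* Let $0\to L(\nu)\to M\to L(\lambda)\to0$ be exact. Then $M$ vanishes below $t$.

(i) The generator of $L(\lambda)(t)$ lifts to a $\lambda$-eigenvector of $M(t)$. By (1), the map $W(\lambda)\to L(\lambda)$ lifts to $M$. So the map $\operatorname{Ext}^1(L(\lambda),L(\nu))\to\operatorname{Ext}^1(W(\lambda),L(\nu))$ is zero, and the long exact sequence gives the claim.

(ii) Take $\nu=\lambda$. If $M(t)$ splits over $R_t$, we again get a lift $W(\lambda)\to M$. It kills the radical, which has no factor $L(\lambda)$, so $M$ splits. Thus the Ext group embeds in $\operatorname{Ext}^1_{R_t}(K_\lambda,K_\lambda)=K$.

Let $\widetilde L$ be the quotient of $\Delta_t\otimes R_t/(\varepsilon^2)$ by the vectors killed by all morphisms to $t$. If $M$ is nonsplit, then $M(t)\cong R_t/(\varepsilon^2)$ generates $M$, and no nonzero submodule of $M$ vanishes at $t$. Hence $M\cong\widetilde L$.

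Conversely, $\widetilde L$ has exactly two factors $L(\lambda)$, and it is a nonsplit self-extension if it has no other factors. The Smith normal form gives
$$\dim\widetilde L(m)=2\dim L(\lambda)(m)+\dim(J^1/J^2)(m),$$
which proves (ii). ∎

### 2.3 Ordinary cell modules

Let $S_s$ be the cell module of $\mathcal T$ with $s$ through-strings, and let $\bar S_s$ be its simple head. Assume $s>0$ or $\delta\ne0$, and consider only objects of size at most $s+2h$.

If $\ell=\infty$, then $S_s$ is simple. Otherwise write $s+1=s_0+\ell c$ with $0\le s_0<\ell$. If $p=0$, then $\operatorname{rad}S_s$ is $\bar S_{s+2(\ell-s_0)}$ when $s_0\ne0$, and zero when $s_0=0$ [RS].

For $p>0$, put $P_0=1$, $P_{i+1}=\ell p^i$ and $s_{i+1}=c_i$, so that $s+1=\sum s_iP_i$. When $\ell=1$, this is the $p$-adic expansion with a dummy digit $s_0=0$.

Call a finite set $I\subset\mathbb Z_{\ge0}$ *admissible* (up-admissible in [MSS]) if each maximal interval $[i,j]$ of $I$ satisfies $s_i\ne0$ and $s_{j+1}\ne p-1$. Summing over these intervals, put
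$$d(I)=\sum_{[i,j]}\Bigl(P_{j+1}-\sum_{a=i}^js_aP_a\Bigr).$$
We use the following result of [MSS, §3].

**(T)** *The module $S_s$ is multiplicity-free. Its composition factors are the $\bar S_{s+2d(I)}$ with $I$ admissible and $d(I)\le h$. The submodule with head $\bar S_{s+2d(I)}$ contains the factor $\bar S_{s+2d(I')}$ exactly when $I\subseteq I'$.*

**Lemma 2.** *Let $\ell<\infty$. The head of $\operatorname{rad}S_s$ is the direct sum of the $\bar S_{s+2d}$ with $d\le h$ for which one of the following holds:*

- *$d=\ell-s_0$ with $s_0\ne0$, and $h<\ell$ or $p\nmid c+1$;*
- *$p>0$ and $d=\ell(p-c_i)p^i$ with $c_i\ne0$, and $h<\ell p^{i+1}$ or $c_{i+1}\ne p-1$.*

*Proof.* We may assume $p>0$. By (T), we need the minimal nonempty admissible sets among those with $d(I)\le h$.

For $s_i\ne0$, let $I_i=[i,j]$, where $j\ge i$ is least with $s_{j+1}\ne p-1$. Then $d(I_i)=P_{i+1}-s_iP_i$. An admissible set $I$ with least element $i$ contains $I_i$ and has $d(I)\ge d(I_i)$. So only the sets $I_i$ can be minimal.

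The nonempty proper admissible subsets of $I_i$ are the intervals $[i',j]$ with $i<i'\le j$, and $d([i',j])=P_{i'}$. Thus, provided $d(I_i)\le h$, the set $I_i$ is minimal exactly when $s_{i+1}\neq p-1$ or $h<P_{i+1}$. ∎

## 3. Singular vectors

**Lemma 3.** *Let $\lambda=(t,z)$ and $\mu=(s,y)$, where $s=t+2k$ and $k\ge1$. Then $\dim\operatorname{Hom}(W(\mu),W(\lambda))\le1$, and every nonzero homomorphism is injective.*

*Proof.* Define the *rank* of a link state to be the number of its arcs that cross the seam. Cut these arcs at the seam and extend their ends to the bottom. This identifies the link states of rank $j$ with the diagram basis of $S_{t+2j}$. Planar diagrams do not raise the rank, and the $j$-th layer of the rank filtration of $W(\lambda)$ is the $\mathcal T$-module $S_{t+2j}$.

Let $\omega$ be the unique link state of rank $k$ in $W(\lambda)(s)$. We claim that $\omega$ occurs in every nonzero singular $u$-eigenvector $v\in W(\lambda)(s)$. Let $j$ be the largest rank occurring in $v$, and let $\bar v\in S_{t+2j}(s)$ be its leading part. All planar caps kill $\bar v$.

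Use the usual action of $\mathcal T$ on words in the letters $+$ and $-$. A cup is $(+-)-q(-+)$. A cap sends $(-+)$ to $1$, sends $(+-)$ to $-q^{-1}$, and kills the other two pairs. Labelling all through-strings by $+$ maps $S_{t+2j}$ into this representation. The map is injective, since distinct planar link states have distinct lexicographically leading words.

In a tensor killed by all caps, exchanging adjacent unequal letters multiplies the coefficient of a word by $q^{\pm1}$. Hence every word with $k-j$ minus signs occurs in the image of $\bar v$.

Suppose $k-j\ge2$. A word beginning and ending with $-$ shows that $\bar v$ involves a planar state in which the points $1$ and $s$ lie on two different arcs. Apply to $v$ the cap that joins $s$ to $1$ across the seam. It sends the rank $j$ states of this kind to states of rank $j+1$. It does so injectively, because the new arc is the innermost one crossing the seam. Every other state of rank at most $j$ is sent to a multiple of a state of rank at most $j$. So this cap does not kill $v$, a contradiction.

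Suppose $k-j=1$. The word $-+\cdots+$ shows that $\bar v$ involves the planar state with arc $(1,2)$. The corresponding link state is a nonzero multiple of $u\omega$. Now $u$ permutes link states up to nonzero scalars, and $v$ is an eigenvector. So $\omega$ occurs in $v$, contradicting $j<k$.

Thus $j=k$, which proves the claim. By (1), it also gives the bound on the dimension.

The homomorphism defined by $v$ sends a link state $a$ to $av$. If $a$ has rank $i$, the leading term of $av$ is a nonzero multiple of the link state $a\omega$, of rank $i+k$. The map $a\mapsto a\omega$ is injective, since $a$ and $a\omega$ have the same cut diagram. Hence the homomorphism is injective. ∎

## 4. Two planar quotients of a standard module

**Proposition 4.** *Let $\lambda=(t,z)$, let $\sigma$ be a sign, and suppose $k=k_\sigma$ is finite. Put $\mu_\sigma=(t+2k,zq^{-\sigma k})$. There is an exact sequence*
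$$0\to W(\mu_\sigma)\to W(\lambda)\to Q_\sigma\to0,$$
*where the first term is zero if $k>h$. The submodule lattice of $Q_\sigma$ is isomorphic to that of $S_{t+k-1}$ on objects of size at most $n+k-1$. The factor $\bar S_{t+k-1+2d}$ corresponds to $L(t+2d,zq^{\sigma d})$.*

The first map is, up to a scalar, that of [GL]. The functor used below is a categorical form of the map to a boundary seam algebra, whose generators are studied in [MRR, LS]. We prove what we need in arbitrary characteristic.

*Proof.* Replacing $q$ by $q^{-1}$ if necessary, assume $\sigma=+$. Put $r=k-1$ and choose $A$ with $A^2=q$. Since $k\le\ell$, we have $q^{2i}\ne1$ for $1\le i\le r$. So the Jones–Wenzl idempotent $f\in\mathcal T(r,r)$ exists. We also write $f$ for $f\otimes1_m$. We use standard Kauffman skein theory [KL], and work on all of $\mathcal A$ before restricting to $\mathcal A_n$.

*Step 1: the functor.* Embed the cylinder in space with its marked points in a row at the front, and regard strings as ribbons lying in the cylinder. Along the axis place a pole of $r$ parallel ribbons carrying $f$. Slide the pole to the left of the marked points, project to the plane, and resolve all crossings. This defines a functor
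$$\Phi:\mathcal A(m,m')\to f\,\mathcal T(r+m,r+m')\,f.$$

The rotation $u\in\mathcal A(m,m)$ becomes a ribbon braid with $2r+m-1$ crossings and one curl, all of the same sign. Choose the convention in which such a crossing is $A+A^{-1}E_i$. The curl is then $-A^3$. Modulo diagrams with caps, $\Phi(u)$ is therefore $-A^{m+2k}$. The formula for a loop encircling $f$ gives $\Phi(x)=-(A^{2k}+A^{-2k})f$.

We have $z=\pm A^{t+2k}$. After multiplying $\Phi$ by $-1$ on odd diagrams if necessary, the character of $R_{t+2d}$ just computed is $(t+2d,zq^d)$ for all $d\ge0$.

*Step 2: $\Phi$ is full.* Every ribbon tangle in the complement of the pole can be pushed into a collar of the cylinder and resolved there. So the image of $\Phi$ is spanned by all such tangles. In particular, it is closed under adding strings, cups and caps on the right.

By bending strings, it suffices to treat $m=0$ and $m'=2j$. We use induction on $j$, the case $j=0$ being clear.

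A diagram in $\mathcal T(r,r+2j)$ that survives multiplication by $f$ on both sides has no bottom cap and no cup within the first $r$ top points. If it has a cup within the last $2j$ points, it lies in the image by induction. Otherwise $j\le r$, and it gives
$$Y_j=f\,(1_{r-j}\otimes\cup_j\otimes1_j)\,f,$$
where $\cup_j$ consists of $j$ nested cups.

For $j=1$, put $T_i=q+E_i$. The element $X=T_r\cdots T_1T_1\cdots T_r$ is a scalar multiple of a string encircling the pole. The Hecke relation $T_i^2=(q-q^{-1})T_i+1$ gives
$$X=1+(q-q^{-1})\sum_{i=1}^rT_i\cdots T_{r-1}T_rT_{r-1}\cdots T_i.$$
Hence
$$fXf=q^{2r}f+q^{-1}(q^{2r}-1)\,fE_rf.$$
So $fE_rf$ lies in the image, and bending its last bottom string gives $Y_1$.

For $2\le j\le r$, expand the middle copy of $f$ in $(Y_{j-1}\otimes1_2)Y_1$. Exactly one diagram in this expansion produces $Y_j$, namely $E_{r-j+1}\cdots E_{r-1}$. Its coefficient in $f$ is $\pm[r-j+1]_q/[r]_q\ne0$, where $[i]_q=(q^i-q^{-i})/(q-q^{-1})$; see [Mo]. All other terms vanish or lie in the image by induction. Thus $Y_j$ lies in the image, and $\Phi$ is full.

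*Step 3: the quotient.* For a $\mathcal T$-module $M$, put $(\Phi^*M)(m)=fM(r+m)$. By Step 2, $\Phi^*$ is an idempotent truncation followed by inflation along a surjection. So it sends simple modules to simple modules or zero. Step 1 then gives
$$\Phi^*\bar S_{t+r+2d}=L(t+2d,zq^d).$$
No composition factor of $S_{t+r}$ is killed, so $Q=\Phi^*S_{t+r}$ has the same submodule lattice as $S_{t+r}$. By fullness, $Q$ is generated by $Q(t)=K_\lambda$. By (1), there is a surjection $W(\lambda)\to Q$.

The kernel of $f$ on $S_{t+r}(r+m)$ is spanned by the states with an arc within the first $r$ points. The other states correspond to nonnegative walks from $r$ to $t+r$ with $m$ steps $\pm1$. The reflection principle gives
$$\dim Q(m)=\binom m{(m-t)/2}-\binom m{(m-t)/2-k}.$$

Put $s=t+2k$. The kernel $N$ of $W(\lambda)\to Q$ thus satisfies $\dim N(m)=\operatorname{rank}\Delta_s(m)$ for all $m$. In particular, $N(s)$ is a line of singular vectors, on which $u$ acts by some scalar $y$. By (1), Lemma 3 and the dimension count, $N\cong W(s,y)$.

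*Step 4: $y=zq^{-k}$.* The surjection $W(\lambda)\to Q$ is defined over the ring
$$\mathbb Z\bigl[A^{\pm1},\ (q^{2i}-1)^{-1}:1\le i\le r\bigr],$$
with $z=\pm A^{t+2k}$, because Step 2 divides only by units of this ring. Each $Q(m)$ is projective over it, so forming the kernel commutes with base change. We may therefore compute $y$ over $\mathbb Q(A)$.

For $B=A^{\pm1}$, let $F_B$ be a noncontractible loop passing in front of all strings, resolved with parameter $B$. It commutes with every morphism of $\mathcal A$. Only two of its resolutions retain all through-strings, so it acts on $W(t,z)$ by $B^tz+B^{-t}z^{-1}$. This formula also holds for $t=0$. Hence
$$B^sy+B^{-s}y^{-1}=B^tz+B^{-t}z^{-1}\qquad(B=A^{\pm1}).$$
This linear system for $(y,y^{-1})$ has determinant $A^{2s}-A^{-2s}\ne0$. Since $z^2=q^s$, it is solved by $y=zq^{-k}$. ∎

## 5. Non-isomorphic simple modules

Let $\nu=(t+2d,w)\ne\lambda$ with $d\ge0$. If $k_+=k_-=\infty$, then $W(\lambda)$ is simple, and the Ext group vanishes by Lemma 1.

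For each finite $k_\sigma$, Lemma 1 and Proposition 4 give an exact sequence
$$0\to\operatorname{Hom}(\operatorname{rad}Q_\sigma,L(\nu))\to\operatorname{Ext}^1(L(\lambda),L(\nu))\to\operatorname{Hom}(W(\mu_\sigma),L(\nu))\to\operatorname{Ext}^1(\operatorname{rad}Q_\sigma,L(\nu)).\tag{3}$$
The group $\operatorname{Hom}(W(\mu_\sigma),L(\nu))$ is $K$ if $\nu=\mu_\sigma$, and zero otherwise.

If $\ell=\infty$, then $Q_\sigma$ is simple. So the only extension is with $\nu=\mu_\sigma$, as stated in (a).

Now let $\lambda$ be resonant. By the definition of $c$,
$$t+k_\sigma=(\ell-k_{-\sigma})+\ell c .$$
Apply Lemma 2 with $s_0=\ell-k_{-\sigma}$, and note that $q^\ell=q^{-\ell}$. The head of $\operatorname{rad}Q_\sigma$ is multiplicity-free. It consists of the weights in (b), together with $\mu_{-\sigma}$ if (a) holds for the sign $-\sigma$.

We have $\mu_+=\mu_-$ exactly when $k_+=k_-$ and $q^{2k_+}=1$, that is, when $\lambda$ is special. Suppose $\lambda$ is not special. For each $\nu$, the first map in (3) is injective for both signs and bijective for at least one. So the Ext group is $K$ if $L(\nu)$ occurs in either head, and zero otherwise. This proves part (1) for such $\lambda$.

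If $\lambda$ is special, (3) proves part (1) for every $\nu$ other than $(t+2\ell,zq^\ell)$.

## 6. Special weights

Let $\lambda$ be special. Put $n_j=t+2\ell j$ and $\lambda_j=(n_j,zq^{\ell j})$. Each $\lambda_j$ is special, with invariant $c+2j$ in place of $c$. Write $W_j$, $L_j$ and $Q_j$ for its standard module, simple module and planar quotient; these are zero if $n_j>n$. We have exact sequences
$$0\to W_{j+1}\to W_j\to Q_j\to0 .$$

The module $Q_0$ corresponds to $S_{\ell c-1}$. It is multiplicity-free, and its composition factors are among the $L_j$. We need three further facts.

- **(P1)** If $n\ge n_1$, then $L_1$ is a factor of $Q_0$ exactly when $p\mid c+1$.
- **(P2)** If $p\nmid c+1$ and $n\ge n_2$, then $L_2$ is a factor of $Q_0$ exactly when $\hat p\mid c+2$.
- **(P3)** If $p\nmid c+1$, then $Q_0$ and $Q_1$ have no common factor.

For $p=0$ these hold because the nonzero $Q_j$ are simple. For $p>0$, an admissible set whose least element corresponds to the digit $c_i$ satisfies
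$$d(I)/\ell\equiv(p-c_i)p^i\pmod{p^{i+1}},$$
with equality for the smallest such set. This gives (P1) and (P2). It also shows that the factors $L_j$ of $Q_0$ have $j\equiv0$ or $-c\pmod p$, while those of $Q_1$ have $j\equiv1$ or $-c-1\pmod p$. This gives (P3).

By (P1), if $n\ge n_1$ then
$$\dim(\operatorname{rad}W_0)(n_1)=\begin{cases}2&\text{if }p\mid c+1,\\1&\text{otherwise.}\end{cases}\tag{4}$$

Let $e$ be the $\varepsilon$-adic valuation of $U-2z^2$. Here $z^2=\pm1$, and the factors of (2) that vanish at $\lambda$ are those with $\ell\mid j$. Each of them equals $U-2z^2$.

**Lemma 5.** *If $p\nmid c+1$, then $J^1=J^e$ in $W_0$.*

*Proof.* If $t=0$, then $c=1$, so $p\ne2$. In this case $U-2z^2=x^2-4$ has valuation $e=1$, and there is nothing to prove.

Let $t>0$ and put $\eta=u^2-z^2$. Then $U-2z^2=u^{-2}\eta^2$, so $\eta$ has valuation $e/2$.

Multiplying odd link states by $u$ gives a basis of $\Delta_t(m)$ consisting of even diagrams. Pair these with their upside-down reflections. The resulting matrix $H$ has the same elementary divisors as $G_t(m)$. Its entries lie in $K[u^{\pm2}]\subset K[[\eta]]$, so its elementary divisors at $\lambda$ are powers of $\eta$. Also $H(u)^{\mathsf T}=H(u^{-1})$, and its diagonal entries are the constant $\delta^{(m-t)/2}$.

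Write $H\equiv H_0+\eta H_1\pmod{\eta^2}$, with $H_0,H_1$ over $K$. The substitution $u\mapsto u^{-1}$ sends $\eta$ to $-\eta$ modulo $\eta^2$. So $H_0$ is symmetric, and $H_1$ is skew-symmetric with zero diagonal. Thus $H_1$ is alternating, also when $p=2$.

The number of elementary divisors equal to $\eta$ is the rank of the form $H_1$ on $\ker H_0$, which is even. Therefore $M=J^1/J^e$ has even dimension at every object.

If $n<n_1$, then $M=0$. Otherwise $M(n_1)=0$ by (4). Since $W_1$ is generated at $n_1$, it follows that $M$ is a quotient of $\operatorname{rad}Q_0$. So $M$ is multiplicity-free, with factors among the $L_j$. If $M\ne0$, take the least $j$ for which $L_j$ is a factor. Then $\dim M(n_j)=1$, a contradiction. ∎

We now compute $\operatorname{Ext}^1(L_0,L_1)=\operatorname{Hom}(\operatorname{rad}W_0,L_1)$, assuming $n\ge n_1$.

**Case 1: $p\mid c+1$.** The space $(\operatorname{rad}W_0)(n_1)$ has dimension two. It consists of singular vectors, because $\operatorname{rad}W_0$ vanishes below $n_1$. The only eigenvalue of $u$ on it is $zq^\ell$. By Lemma 3, $u$ acts by a single Jordan block, whose eigenline is $W_1(n_1)$.

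Every $u$-equivariant map from this space to the line $L_1(n_1)$ kills the eigenline. Hence every homomorphism $\operatorname{rad}W_0\to L_1$ kills $W_1$. The first map in (3) is therefore bijective, and the answer is given by (b).

In the remaining cases $p\nmid c+1$. By (P1), sequence (3) becomes
$$0\to\operatorname{Ext}^1(L_0,L_1)\to K\to\operatorname{Ext}^1(\operatorname{rad}Q_0,L_1).$$

**Case 2: $p\nmid c+1$, and $h<2\ell$ or $\hat p\nmid c+2$.** By (P1)–(P3), every factor $L_j$ of $\operatorname{rad}Q_0$ has $j\ge3$ and is not a factor of $Q_1$. Sequence (3) for $\lambda_1$ gives $\operatorname{Ext}^1(L_1,L_j)=0$, and duality gives $\operatorname{Ext}^1(L_j,L_1)=0$. Hence $\operatorname{Ext}^1(\operatorname{rad}Q_0,L_1)=0$, and so $\operatorname{Ext}^1(L_0,L_1)=K$. This is (c).

**Case 3: $\hat p\mid c+2$ and $h\ge2\ell$.** A nonzero map $\operatorname{rad}W_0\to L_1$ is surjective, so it remains nonzero on $\mathcal A_{n_2}$. To show that there is no such map, we may therefore assume $n=n_2$.

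Now $\operatorname{rad}Q_0=L_2$. By (2), the valuation of $\det G_t(n)$ is
$$e\,(\dim W_1(n)+1)=e\dim(\operatorname{rad}W_0)(n).$$
By Lemma 5, every nonunit elementary divisor has valuation at least $e$. Hence each has valuation exactly $e$. So $J^{e+1}=0$, and $\operatorname{rad}W_0=J^e/J^{e+1}$ is self-dual.

If $L_1$ were a quotient of $\operatorname{rad}W_0$, it would thus also be a submodule. By (P1), this submodule would lie in $W_1$. But $L_1$ occurs in $W_1$ only as its simple head, and $W_1$ is not simple because it contains $W_2\neq0$. Hence $\operatorname{Ext}^1(L_0,L_1)=0$.

This proves part (1) for $\mathcal A_n$.

## 7. Self-extensions

By Lemma 1(ii), we must decide when $J^1=J^2$. We first show that this holds in cases (d)–(f).

In case (d) we have $J^1=0$. In case (e) we have $e\ge2$, and Lemma 5 applies.

In case (f), the element $u$ (or $x$, if $t=0$) is a unit of $K[[\varepsilon]]$. Multiply the odd link states by it. The Gram matrix then has entries in $K[u^{\pm2}]$ or $K[x^2]$. Since $p=2$, these entries lie in $K[[\varepsilon^2]]$. So no elementary divisor has valuation one, and $J^1=J^2$.

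Now suppose that none of (d)–(f) holds. Put $k=\min(k_+,k_-)\le h$ and $m=t+2k$. By (2), the valuation $\rho$ of $\det G_t(m)$ is that of
$$U-q^m-q^{-m}=\begin{cases}u^{-2}(u^2-z^2)(u^2-z^{-2})&\text{if }t>0,\\x^2-(z+z^{-1})^2&\text{if }t=0.\end{cases}$$
We show that either $\rho=1$, or $\rho=2$ and $\dim J^1(m)\ge2$. Both alternatives force an elementary divisor of valuation one, and hence $J^1\ne J^2$.

If $p=2$, then $\lambda=(0,1)$. Since $k$ is finite, $\lambda$ is special with $c=1$. Here $\rho=2$, and $\dim J^1(m)=2$ by (4).

If $p\ne2$, then $\rho=1$ except when $t>0$ and $z^4=1$, or $t=0$ and $z^2=-1$. In these two situations $\rho=2$ and $k_+=k_-=k$.

- If $k<\ell$, then $\mu_+\ne\mu_-$. Proposition 4 gives two vectors in $J^1(m)$ with different $u$-eigenvalues.
- If $k=\ell$, then $\lambda$ is special. We have $t>0$, since a special weight with $t=0$ has $z^2=1$. As (e) fails, $p\mid c+1$, and $\dim J^1(m)=2$ by (4).

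This proves part (2) for $\mathcal A_n$, where there is no exceptional case. The theorem follows when $\delta\ne0$ or $n$ is odd.

## 8. The case $\delta=0$ with $n$ even

Here $n\ge4$. The $D_n$-modules are equivalent to modules over the full subcategory $\mathcal A_n'$ on the objects $2,4,\dots,n$. We compare extensions $0\to L'\to M\to L\to0$ of simple modules over $\mathcal A_n'$ and over $\mathcal A_n$.

Suppose first that one of the two weights has $t=0$. The central element $F_A$ from §4 acts on that module by $z+z^{-1}$, which is nonzero because $(0,q)$ was discarded. If $F_A$ acts by different scalars on $L$ and $L'$, both Ext groups vanish. Otherwise $F_A$ is invertible on every extension. After inverting $F_A$, the object $0$ becomes a retract of $2$, because $x$ factors through $2$. So the two Ext groups agree.

Now suppose that both weights have $t\ge2$. An extension $M$ over $\mathcal A'_n$ comes from $\mathcal A_n$, necessarily with $M(0)=0$, exactly when all morphisms factoring through $0$ kill it. These morphisms form the ideal generated by $E=E_1\in\mathcal A(2,2)$.

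The action of $E$ on $M(2)$ induces a map $L(2)\to L'(2)$, which depends linearly on the extension class. We obtain an exact sequence
$$0\to\operatorname{Ext}^1_{\mathcal A_n}(L,L')\to\operatorname{Ext}^1_{\mathcal A'_n}(L,L')\xrightarrow{\ \theta\ }\operatorname{Hom}_K(L(2),L'(2)).$$
Since $u^2E=E=Eu^2$, the map $\theta$ vanishes unless both weights belong to $\{(2,1),(2,-1)\}$. For these weights $k_+=1$. By §4 with $r=0$, both modules then restrict to $\bar S_2$ on $\mathcal T$.

**Suppose $p\ne2$.** Let $b_i\in S_2(4)$ be the state with arc $(i,i+1)$. The radical of $S_2(4)$ is spanned by $b_1-b_3$. Both $E_1$ and $E_3$ kill $b_1$ and $b_3$, and they send $b_2$ to $b_1$ and $b_3$ respectively. So $E_1=E_3$ on $\bar S_2(4)$.

It follows that $(E_1-E_3)^2=-2E_1E_3$ kills $M(4)$. Since $E$ is obtained from $E_1E_3$ by composing with a middle cup and cap, $\theta=0$.

**Suppose $p=2$.** Then $L=L'=L(2,1)$, and $\ker\theta=K$ by (f). It remains to show that $\theta\ne0$.

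Let $g=1+E_1E_2+E_2E_1\in\mathcal T(3,3)$, and let $\mathcal I$ be the ideal of $\mathcal T$ generated by all $g\otimes1_j$. We claim that $\mathcal I(2,2)=0$.

Work temporarily over $K[[\tau]]$ with loop value $\tau$. The Jones–Wenzl idempotent $f_3$ exists there, reduces to $g$, and has trace $\tau^3-2\tau=\tau^3$. Every closed diagram containing one copy of $f_3$ is a multiple of this trace.

For diagrams $a,b$, write $b(f_3\otimes1_j)a=\alpha+\beta E\in\mathcal T(2,2)$. The two planar closures of this element are $\alpha\tau^2+\beta\tau$ and $\alpha\tau+\beta\tau^2$. Both are divisible by $\tau^3$, so $\tau$ divides $\alpha$ and $\beta$. This proves the claim.

Consider $M=\mathcal T(2,-)/\mathcal I(2,-)$ on the objects $2,4,\dots,n$. By the claim, $M(2)=K[E]/(E^2)$. No $\bar S_s$ with $s\ge4$ is a factor of $M$, because $g\otimes1_{s-3}$ acts as the identity on $\bar S_s(s)$. So $M$ is a self-extension of $\bar S_2$ on which $E$ acts nontrivially.

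Its pullback along $\Phi$, with $r=0$, shows that $\theta\ne0$. Hence $\operatorname{Ext}^1_{D_n}(L(2,1),L(2,1))=K^2$. This completes the proof of the theorem. ∎
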